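# Schauder estimates for degenerate and singular elliptic equations from an inequality for polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Terracini, Tortone and Vita on $C^{k+1,\alpha}$ regularity up to the boundary for $-\operatorname{div}(\rho^aA\nabla w)=\rho^af+\operatorname{div}(\rho^aF)$, for all $a>-1$ and $k\ge0$. The proof rests on one decay inequality that holds for every function, whether or not it solves an equation. It therefore suffices to check it on polynomials, where it is linear algebra. No existence or regularity theorem for elliptic equations is used, not even for the Laplacian. The higher order boundary Harnack principle follows as a corollary.

## 1. Introduction

### The theorem

Fix $n\ge2$, $a>-1$, an integer $k\ge0$ and $0<\alpha<1$. Put $\kappa=n+\max\{a,0\}$, and write $z=(x,y)\in\mathbb R^{n-1}\times\mathbb R$. Let $\gamma$ be a $C^{k+1,\alpha}$ function on the unit ball of $\mathbb R^{n-1}$ with $\gamma(0)=0$ and $\nabla\gamma(0)=0$. Set
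$$\delta(z)=y-\gamma(x),\qquad \Omega_r=B_r\cap\{\delta>0\},\qquad \Gamma=B_1\cap\{\delta=0\},$$
and let $\nu$ be the outer unit normal on $\Gamma$. We assume the following.

* The function $\rho\in C^{k+1,\alpha}(\Omega_1)$ is positive in $\Omega_1$, with $\rho=0$ and $\partial_\nu\rho<0$ on $\Gamma$.
* We have $A,F\in C^{k,\alpha}(\Omega_1)$, and $A$ is symmetric with $0<\lambda I\le A\le\Lambda I$.
* The norm $\|f\|_*$ is finite. If $k\ge1$, it is the $C^{k-1,\alpha}(\Omega_1)$ norm. If $k=0$, it is the $L^p(\Omega_1,\rho^adz)$ norm, where $\kappa<p\le\infty$ and $\alpha\le1-\kappa/p$.

Let $L$ be a bound for $\|A\|_{C^{k,\alpha}}+\|\rho\|_{C^{k+1,\alpha}}+\|\gamma\|_{C^{k+1,\alpha}}$. A *solution* is a function $w\in H^1_{\rm loc}(\Omega_1)$ with $w,\nabla w\in L^2(\Omega_1,\rho^adz)$ and
$$\int_{\Omega_1}\rho^a(A\nabla w+F)\cdot\nabla\phi=\int_{\Omega_1}\rho^af\phi\qquad\text{for all }\phi\in C_c^\infty(B_1).\tag{1}$$
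This includes the energy solutions of [TTV].

**Theorem 1.** *Every solution belongs to $C^{k+1,\alpha}(\Omega_r)$ for all $r<1$ and satisfies*
$$(A\nabla w+F)\cdot\nu=0\quad\text{on }\Gamma.$$
*Let $\beta>0$ and $0<r<R<1$, and let $\ell>0$ be such that $\rho\ge\ell\delta$ in $\Omega_R$. Then*
$$\|w\|_{C^{k+1,\alpha}(\Omega_r)}\le C\big(\|w\|_{L^\beta(\Omega_R,\rho^adz)}+\|F\|_{C^{k,\alpha}(\Omega_1)}+\|f\|_*\big),$$
*where $C$ depends only on $n,a,k,\alpha,p,\beta,\lambda,\Lambda,L,\ell,r,R$.*

The existence of $\ell$ is not an extra hypothesis. Near $\Gamma$ we have $\rho/\delta=\int_0^1\partial_y\rho(x,\gamma(x)+t\delta)\,dt$, and $\partial_y\rho>0$ on $\Gamma$. So every $R<1$ admits some $\ell>0$.

If $|\partial_\nu\rho(0)|\ge L_2$, the same formula shows that $\ell=L_2/2$ works for some $R=R(n,\alpha,L,L_2)$. Taking $r=R/2$ gives [TTV, Theorem 1.1], with the dependence of the constant stated there.

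### Previous proofs

Sire, Terracini and Vita [STV] proved such estimates under structural conditions on $A$ and $F$ at the boundary. The general theorem is due to Terracini, Tortone and Vita [TTV]. They regularize the weight and obtain uniform $C^{1,\alpha}$ bounds from a blow-up argument and a Liouville theorem, building on the theory in [STV]. Audrito, Fioravanti and Vita [AFV] extended this method to parabolic equations.

The simplest proofs I know use Campanato's iteration. They are due to Zhang [Z] for $a=2$, and to Jeon and Vita [JV] for all $a>-1$ with data in divergence form. Dong, Jeon and Vita [DJV] refined the method to cover coefficients of Dini mean oscillation. This route needs three inputs:

1. solvability of a weighted boundary value problem, to produce a comparison function;
2. a $C^2$ estimate up to the boundary for the degenerate equation with frozen coefficients;
3. interior regularity for uniformly elliptic equations.

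Input 2 is where the degeneracy has to be dealt with. Both [JV] and [DJV] import it from Dong and Phan [DP]. Zhang obtains it from the substitution $h\mapsto yh$, which is special to $a=2$.

### What is new

The contribution is the proof; the extension from $\beta>1$ to $\beta>0$ is incidental. All three inputs are replaced by the inequality
$$\mathcal E_{r/2}(u)\le\tfrac12\,\mathcal E_r(u)+2^{(n+a)/2}\,\mathcal R_r(u)$$
of Lemma 3. Here $\mathcal E_r$ measures the distance of $\nabla u$ from the admissible constant vectors, and $\mathcal R_r$ measures the failure of $u$ to solve the model equation.

Since $u$ is arbitrary, we may take it to be a polynomial, and no question of existence or regularity arises. The same argument covers every $a>-1$, and interior points too. The exact factor $\frac12$ lets us iterate on dyadic scales with no smallness assumption on the coefficients. There is no regularization of the weight, blow-up, Liouville theorem, Sobolev embedding or Moser iteration. Beyond basic real analysis, the proof of Theorem 1 quotes only Weierstrass's approximation theorem.

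Several ingredients are borrowed, and all are proved below.

* The splitting of polynomials in Lemma 3 is classical for the Laplacian [ABR, Chapter 5].
* For $|a|<1$, Jeon and Petrosyan [JP] expanded exact solutions of the model equation in orthogonal polynomials and deduced sharp decay estimates for them.
* Section 3 follows Campanato's general scheme.
* The lowering of the exponent to $\beta$ is a standard device.
* The induction on $k$, the flattening, and the reduction in Section 5 are streamlined from [TTV].

Like [TTV], we use the symmetry of $A$. We do not address the nonsymmetric or rougher coefficients of [JV, DJV].

## 2. The key inequality

We treat a boundary setting and an interior setting simultaneously.

| | $\mathbb H$ | $d\mu$ | $\mathcal P$ | $V$ |
|---|---|---|---|---|
| (B) | $\{y>0\}$ | $y^a\,dz$ | polynomials even in $y$ | $\mathbb R^{n-1}\times\{0\}$ |
| (I) | $\mathbb R^n$ | $dz$ (so $a=0$) | all polynomials | $\mathbb R^n$ |

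In both, $V$ is the set of gradients of the linear elements of $\mathcal P$, and $\mu$ is invariant under translations in $V$.

Put $U_r(z)=B_r(z)\cap\mathbb H$ and
$$\|g\|_{z,r}^2=\frac1{\mu(U_r(z))}\int_{U_r(z)}|g|^2\,d\mu .$$
We omit $z$ when $z=0$, and write $\langle\cdot,\cdot\rangle_r$ for the corresponding inner product. With $N=n+a$ we have $\mu(U_r)=r^N\mu(U_1)$. For $z\in\overline{U_1}$ and $r\le1$,
$$\mu(U_r(z))\asymp r^n(r+|y|)^a\ge c\,r^\kappa.\tag{2}$$
Lebesgue norms on these sets are taken with respect to $\mu$. Let $W(U_R)$ be the space of $u\in H^1_{\rm loc}(U_R)$ with $u,\nabla u\in L^2(U_R)$, with its natural norm.

**Lemma 2.** *Let $u\in W(U_R)$ vanish outside $B_r$, where $r<R$. Then $u$ is a limit in $W(U_R)$ of functions in $C_c^\infty(B_R)$, and also of elements of $\mathcal P$.*

*Proof.* In setting (I), mollify and apply Weierstrass's theorem in $C^1$.

In setting (B), let $m(t)=\int(u^2+|\nabla_xu|^2)(x,t)\,dx$. Since $t^am(t)$ is integrable at $0$ and $1/t$ is not, there is a sequence $t\to0$ along which $u(\cdot,t)\in H^1$ and $t^{a+1}m(t)\to0$. Put $u_t(x,y)=u(x,\max\{|y|,t\})$. Along this sequence,
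$$\|u-u_t\|_W^2\le2\int_{\{0<y<t\}}(u^2+|\nabla u|^2)\,d\mu+\frac{2\,t^{a+1}m(t)}{a+1}\longrightarrow0.$$
The function $u_t$ lies in $H^1(\mathbb R^n)$, is even in $y$, and vanishes outside $B_r$. Its mollifications by a radial kernel converge to it in $W(U_R)$, because for $|y|<t/2$ they eventually depend on $x$ alone, and elsewhere the weight is bounded. Finally, a smooth even function is a $C^1(\overline{B_R})$ limit of polynomials, which may be replaced by their even parts. ∎

Define the *excess* and the *residual* of $u$ by
$$\mathcal E_r(u)=\min_{\xi\in V}\|\nabla u-\xi\|_r,$$
$$\mathcal R_r(u)=\sup\big\{\langle\nabla u,\nabla\phi\rangle_r:\ \phi\in\mathcal P,\ \phi=0\text{ on }\partial B_r,\ \|\nabla\phi\|_r\le1\big\}.$$

**Lemma 3.** *For every $u\in W(U_R)$ and $0<r<R$,*
$$\mathcal E_{r/2}(u)\le\tfrac12\,\mathcal E_r(u)+2^{N/2}\,\mathcal R_r(u).$$

*Proof.* By scaling, let $r=1$. All three terms are seminorms bounded by a multiple of $\|\nabla u\|_1$. By Lemma 2, applied to a cutoff of $u$, we may therefore assume $u\in\mathcal P$.

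The operator $\mathcal L=\Delta+\frac ay\partial_y$ maps $\mathcal P$ into itself and lowers degrees by two. For $h,\phi\in\mathcal P$, Green's formula reads
$$\int_{U_1}\nabla h\cdot\nabla\phi\,d\mu=-\int_{U_1}\phi\,\mathcal Lh\,d\mu+\int_{\partial B_1\cap\mathbb H}\phi\,(z\cdot\nabla h)\,y^a\,dS.\tag{3}$$
In setting (B) the flat boundary contributes nothing, because $y^a\partial_yh=O(y^{a+1})$.

The linear map $q\mapsto\mathcal L\big((1-|z|^2)q\big)$ sends the finite-dimensional space $\{q\in\mathcal P:\deg q\le\deg u\}$ into itself. It is injective, by (3) with $h=\phi=(1-|z|^2)q$. Hence it is onto, and its range contains $\mathcal Lu$. So we can write
$$u=h+\phi,\qquad h,\phi\in\mathcal P,\qquad \mathcal Lh=0,\qquad \phi=0\text{ on }\partial B_1.$$

Let $h_j$ be the homogeneous part of $h$ of degree $j$, so that $\mathcal Lh_j=0$. By (3), every $\nabla h_j$ is orthogonal to $\nabla\phi$. Thus $\|\nabla\phi\|_1^2=\langle\nabla u,\nabla\phi\rangle_1$, which gives $\|\nabla\phi\|_1\le\mathcal R_1(u)$.

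By (3) and Euler's identity,
$$\int_{U_1}\nabla h_i\cdot\nabla h_j\,d\mu=i\int_{\partial B_1\cap\mathbb H}h_ih_j\,y^adS=j\int_{\partial B_1\cap\mathbb H}h_ih_j\,y^adS,$$
so this vanishes for $i\ne j$. The same holds with $h_1$ replaced by any linear element of $\mathcal P$. Therefore $H=\sum_{j\ge2}\nabla h_j$ is orthogonal to both $V$ and $\nabla\phi$.

Since $\nabla u=\nabla h_1+H+\nabla\phi$ and $\nabla h_1\in V$, it follows that $\|H\|_1\le\mathcal E_1(u)$. By homogeneity and orthogonality,
$$\|H\|_{1/2}=\Big\|\sum_{j\ge2}2^{1-j}\nabla h_j\Big\|_1\le\tfrac12\|H\|_1.$$
Hence
$$\mathcal E_{1/2}(u)\le\|H\|_{1/2}+\|\nabla\phi\|_{1/2}\le\tfrac12\,\mathcal E_1(u)+2^{N/2}\,\mathcal R_1(u).\qquad∎$$

## 3. The $C^{1,\alpha}$ estimate

In either setting, let $u\in W(U_1)$ satisfy
$$\int_{U_1}(A\nabla u+F)\cdot\nabla\phi\,d\mu=\int_{U_1}f\phi\,d\mu\qquad\text{for all }\phi\in C_c^\infty(B_1).\tag{E}$$
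The data are as in Section 1, with $(U_1,\mu)$ in place of $(\Omega_1,\rho^adz)$. Put $D=\|F\|_{C^{k,\alpha}(U_1)}+\|f\|_*$. Constants $C$ depend only on $n,a,k,\alpha,p,\beta,\lambda,\Lambda$ and a bound for $\|A\|_{C^{k,\alpha}}$. By Lemma 2, any $\phi\in W(U_1)$ vanishing near $\partial B_1$ is an admissible test function.

In this section $k=0$.

**Proposition 4.** *Let $K=\|\nabla u\|_1+D$. There is $\xi\in\mathbb R^n$ such that*
$$|\xi|\le CK,\qquad A(0)\xi+F(0)\in V,\qquad \|\nabla u-\xi\|_r\le CKr^\alpha\quad(0<r\le1).$$

*Proof. Normalization.* Write $A(0)=SS^T$, where $S$ is upper triangular with positive diagonal. Then $S$ preserves $\mathbb H$ and $V$, and multiplies $\mu$ by a constant. The function $u\circ S$ solves (E) near $0$ with data $S^{-1}(A\circ S)S^{-T}$, $S^{-1}F\circ S$ and $f\circ S$. The flux $A\nabla u+F$ is multiplied by $S^{-1}$. So we may assume $A(0)=I$.

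Replacing $u$ by $u+F(0)\cdot z$ and $F$ by $F-AF(0)$ leaves the flux unchanged. So we may also assume $F(0)=0$.

The equation now holds in $U_{2r_0}$ for some $r_0=r_0(\Lambda)\le\frac12$. It suffices to treat $r\le r_0$. Indeed, $S$ distorts distances by bounded factors, and for $r$ bounded below the estimate follows from $|\xi|\le CK$.

*The residual.* Let $r\le r_0$, and let $\phi\in\mathcal P$ vanish on $\partial B_r$. Testing (E) with $\phi$, extended by zero, gives
$$\langle\nabla u,\nabla\phi\rangle_r=\langle f,\phi\rangle_r-\langle(A-I)\nabla u+F,\nabla\phi\rangle_r.$$
Integrating along lines parallel to $e_1$, on which the weight is constant, we get $\|\phi\|_r\le2r\|\nabla\phi\|_r$. Since $p>2$, Hölder's inequality gives $r\|f\|_r\le CKr^{1-N/p}\le CKr^\alpha$. Hence
$$\mathcal R_r(u)\le Cr^\alpha(\|\nabla u\|_r+K).\tag{4}$$

*Iteration.* Let $r_j=2^{-j}r_0$, let $\xi_j\in V$ attain $\mathcal E_{r_j}(u)$, and put $E_j=r_j^{-\alpha}\mathcal E_{r_j}(u)$. With $\theta=2^{\alpha-1}<1$ we have
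$$E_{j+1}\le\theta E_j+C_1\big(r_j^\alpha E_j+|\xi_j|+K\big),\qquad|\xi_{j+1}-\xi_j|\le C_1r_j^\alpha E_j.$$
The first inequality is Lemma 3 combined with (4). The second follows from $|\xi_{j+1}-\xi_j|\le2\|\nabla u-\xi_j\|_{r_{j+1}}$. Set
$$M_j=\max\Big\{E_j,\ \frac{C_1}{1-\theta}\big(|\xi_j|+K\big)\Big\}.$$
The two inequalities give $M_{j+1}\le(1+Cr_j^\alpha)M_j$. Since $\sum r_j^\alpha<\infty$, we obtain $M_j\le CM_0\le CK$.

Therefore $\xi_j$ converges to some $\xi\in V$, with $|\xi|\le CK$ and $|\xi_j-\xi|\le CKr_j^\alpha$. For $r_{j+1}<r\le r_j$,
$$\|\nabla u-\xi\|_r\le2^{N/2}\big(r_j^\alpha E_j+|\xi_j-\xi|\big)\le CKr^\alpha.\qquad∎$$

**Rescaling.** Let $B_s(z_0)\subset B_1$, where $z_0=(x_0,y_0)$, and write $\hat g(\zeta)=g(z_0+s\zeta)$. Then $\hat u$ solves (E) with data
$$\omega\hat A,\qquad s\,\omega\hat F,\qquad s^2\omega\hat f$$
in each of the following two cases.

* In setting (I), or in setting (B) with $y_0=0$, the setting is unchanged and $\omega=1$.
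* In setting (B) with $y_0\ge2s$, the new setting is (I) and $\omega=(1+s\zeta_n/y_0)^a$. On $B_1$ this factor is bounded below and bounded in $C^1$, uniformly in $s$ and $y_0$.

In both cases (2) gives
$$\|\hat g\|_{L^q}\le Cs^{-\kappa/q}\|g\|_{L^q(U_s(z_0))}\qquad(1\le q\le\infty).\tag{5}$$

**Proposition 5.** *Let $K=\|u\|_{L^2(U_1)}+D$. Then $\|u\|_{C^{1,\alpha}(U_{1/4})}\le CK$. In setting (B), moreover, $(A\nabla u+F)\cdot e_n=0$ on $B_{1/4}\cap\{y=0\}$.*

*Proof.* Testing (E) with $\eta^2u$, for a cutoff $\eta$, gives $\|\nabla u\|_{3/4}\le CK$. We claim that for each $z_0\in\overline{U_{1/4}}$ there is a vector $\xi(z_0)$ with
$$|\xi(z_0)|\le CK,\qquad\|\nabla u-\xi(z_0)\|_{z_0,r}\le CKr^\alpha\quad(0<r\le\tfrac16).\tag{6}$$
In setting (I), or when $y_0=0$, this is Proposition 4 rescaled to $U_{1/2}(z_0)$. In these cases (6) holds for all $r\le\frac12$, and
$$A(z_0)\xi(z_0)+F(z_0)\in V.\tag{7}$$

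Now consider setting (B) with $y_0=2s>0$. Put $\bar z=(x_0,0)$ and $\bar\xi=\xi(\bar z)$. Subtracting a constant vector of $V$ from the flux does not affect (E). So, by (7), the function $v=u-\bar\xi\cdot z$ solves (E) with $F$ replaced by
$$G=A\bar\xi+F-(A\bar\xi+F)(\bar z).$$
Rescale $B_s(z_0)$ to the unit ball. Using (6) at $\bar z$ with radius $3s$, the fact that $G(\bar z)=0$, and (5), we find
$$\|\nabla\hat v\|_1+\|s\hat G\|_{C^{0,\alpha}(B_1)}+\|s^2\hat f\|_{L^p(B_1)}\le CK\big(s^{1+\alpha}+s^{2-\kappa/p}\big)\le CKs^{1+\alpha}.$$
Proposition 4 in setting (I), applied to $\hat v$, yields a vector $\hat\xi$. Put $\xi(z_0)=\bar\xi+\hat\xi/s$. Then $|\xi(z_0)-\bar\xi|\le CKs^\alpha$, and (6) holds for $r\le s$.

For $s<r\le\frac16$ we have $U_r(z_0)\subset U_{3r}(\bar z)$, and these sets have comparable measure by (2). So (6) at $z_0$ follows from (6) at $\bar z$. This proves the claim.

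If $z,z'\in\overline{U_{1/4}}$ and $0<r=|z-z'|\le\frac1{12}$, then (2) and (6) give
$$|\xi(z)-\xi(z')|\le\|\nabla u-\xi(z)\|_{z,r}+C\|\nabla u-\xi(z')\|_{z',2r}\le CKr^\alpha.$$
Since also $|\xi|\le CK$, we have $\|\xi\|_{C^{0,\alpha}}\le CK$. By Lebesgue's differentiation theorem, $\nabla u=\xi$ almost everywhere. The bounds on $\nabla u$ and $\|u\|_{L^2}$ then bound $\sup|u|$. The boundary condition is (7). ∎

## 4. Higher derivatives and the proof of Theorem 1

**Proposition 6.** *For each $k\ge0$ there is $\tau_k\in(0,1)$, depending only on $k$, such that in either setting, and for every $\beta>0$, solutions of (E) satisfy*
$$\|u\|_{C^{k+1,\alpha}(U_{\tau_k})}\le CK,\qquad K=\|u\|_{L^\beta(U_1)}+D.$$

*Proof. The case $k=0$.* By Proposition 5 rescaled to $U_{1/4}$, it suffices to show $\|u\|_{L^2(U_{1/4})}\le CK$. We may then take $\tau_0=\frac1{16}$. For $\beta\ge2$ this is Hölder's inequality, so let $\beta<2$.

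For $z_0\in\overline{U_{1/2}}$ and $0<t\le\frac12$, the function $u$ is continuous near $z_0$ in $\overline{\mathbb H}$, and
$$|u(z_0)|\le Ct^{-\kappa/2}\|u\|_{L^2(U_t(z_0))}+CD.\tag{8}$$
This follows from Proposition 5 and (5). We rescale to $U_{t/2}((x_0,0))$ if we are in setting (B) with $y_0<t/8$, and to $B_{t/16}(z_0)$ otherwise.

Let $M$ be the maximum of $(\frac12-|z|)^{\kappa/\beta}|u(z)|$ on $\overline{U_{1/2}}$, attained at $z_0$. We may assume $M>0$. Put $2t=\frac12-|z_0|$. On $U_t(z_0)$ we have $|u|\le t^{-\kappa/\beta}M$, so $u^2\le(t^{-\kappa/\beta}M)^{2-\beta}|u|^\beta$. When this is inserted in (8), the powers of $t$ cancel:
$$M=(2t)^{\kappa/\beta}|u(z_0)|\le CM^{1-\beta/2}\|u\|_{L^\beta(U_1)}^{\beta/2}+CD.$$
Young's inequality gives $M\le CK$, which bounds $u$ on $U_{1/4}$.

*From $k-1$ to $k$.* Let $\tau=\tau_{k-1}$ and $\tau_k=\tau^2/2$. The inductive hypothesis, with $p=\infty$ if $k=1$, gives $\|u\|_{C^{k,\alpha}(U_\tau)}\le CK$.

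For $e_i\in V$ and $0<t<\tau/2$, write $g^t=(g(\cdot+te_i)-g)/t$. Since $f^t=\partial_i\int_0^1f(\cdot+ste_i)\,ds$, the function $u^t$ solves (E) in $U_{\tau/2}$ with $f$ replaced by $0$ and $F$ replaced by
$$F^t+A^t\,\nabla u(\cdot+te_i)+e_i\int_0^1f(\cdot+ste_i)\,ds.$$
This field has $C^{k-1,\alpha}$ norm at most $CK$, and $|u^t|\le CK$, uniformly in $t$. Apply the inductive hypothesis to $u^t$ and let $t\to0$. This gives
$$\|\partial_iu\|_{C^{k,\alpha}(U_{\tau_k})}\le CK\qquad(e_i\in V).\tag{9}$$
In setting (I) the proof is complete.

In setting (B), let $X=A\nabla u+F$. By (9), the derivatives $\partial_iX$ with $i<n$ have $C^{k-1,\alpha}(U_{\tau_k})$ norm at most $CK$. So does $g=f+\sum_{i<n}\partial_iX_i$. Integrating by parts in $x$ turns (E) into
$$\int X_n\,\partial_y\phi\,d\mu=\int g\phi\,d\mu\qquad\text{for all }\phi\in C_c^\infty(B_{\tau_k}).$$
Take $\phi(x,y)=\int_{|y|}^\infty\psi(x,t)\,dt$ with $\psi\in C_c^\infty(U_{\tau_k})$ arbitrary. Fubini's theorem gives $y^aX_n=-\int_0^yt^ag(x,t)\,dt$, and therefore
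$$\partial_yX_n=-g+a\int_0^1s^ag(x,sy)\,ds.$$
Since $a>-1$, the right side has $C^{k-1,\alpha}$ norm at most $CK$. Thus $\|X_n\|_{C^{k,\alpha}}\le CK$. Finally, $A_{nn}\ge\lambda$ and
$$\partial_yu=A_{nn}^{-1}\Big(X_n-F_n-\sum_{i<n}A_{ni}\partial_iu\Big),$$
so $\|\partial_yu\|_{C^{k,\alpha}(U_{\tau_k})}\le CK$ as well. ∎

**Proof of Theorem 1.** The map $\Phi(x,y)=(x,y+\gamma(x))$ is a volume-preserving $C^{k+1,\alpha}$ diffeomorphism. Let $J$ be its Jacobian matrix. By approximation, (1) holds for $C^1_c$ test functions. Hence $u=w\circ\Phi$ solves the equation of the same form with flat boundary and data
$$\tilde\rho=\rho\circ\Phi,\qquad\tilde A=J^{-1}(A\circ\Phi)J^{-T},\qquad\tilde F=J^{-1}F\circ\Phi,\qquad\tilde f=f\circ\Phi.$$
Fix $s=s(n,L,r,R)>0$ such that $\Phi(B_{2s}(z_0))\subset B_R$ for every $z_0\in\Phi^{-1}(\overline{\Omega_r})$. For such a point $z_0$ there are two cases.

* If $y_0<\tau_ks/2$, use the upper half-ball of radius $s$ about $(x_0,0)$. There $m=\tilde\rho/y=\int_0^1\partial_y\tilde\rho(x,ty)\,dt$ is bounded in $C^{k,\alpha}$, and $m\ge\ell$. So $u$ solves (E) in setting (B), with data $m^a\tilde A$, $m^a\tilde F$, $m^a\tilde f$.
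* Otherwise use $B_{\tau_ks/4}(z_0)$, where $\tilde\rho\ge\ell\tau_ks/4$. There $u$ solves (E) in setting (I), with data $\tilde\rho^a\tilde A$, $\tilde\rho^a\tilde F$, $\tilde\rho^a\tilde f$.

In both cases Proposition 6, rescaled, bounds the $C^{k+1,\alpha}$ norm of $u$ on $B_c(z_0)\cap\{y>0\}$, where $c>0$ is independent of $z_0$. Composing with $\Phi^{-1}$ gives the estimate on $\Omega_r$.

Since $J^{-T}e_n=\nabla\delta$ is parallel to $\nu$ on $\Gamma$, the boundary condition in Proposition 5 becomes $(A\nabla w+F)\cdot\nu=0$. As $r<1$ was arbitrary, the theorem follows. ∎

## 5. The higher order boundary Harnack principle

We now derive the main application, [TTV, Theorem 1.2], which goes back to De Silva and Savin [DS] when $g=0$. As in [TTV], we use classical facts about the uniformly elliptic Dirichlet problem.

Let $v\in H^1(\Omega_1)$ solve $-\operatorname{div}(A\nabla v)=f\in C^{k,\alpha}(\Omega_1)$, with $v=0$ on $\Gamma$. For $R'<R<1$, the Schauder estimate [GT, Chapters 6 and 8] states that
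$$\|v\|_{C^{k+1,\alpha}(\Omega_{R'})}\le C\big(\|v\|_{L^2(\Omega_R)}+\|f\|_{C^{k,\alpha}(\Omega_1)}\big).\tag{10}$$
If $v\ge0$, there is also $R_0>0$, depending only on $n$ and the Lipschitz constant of $\gamma$, such that
$$\sup_{\Omega_{R_0}}v\le C\big(v(e_n/2)+\|f\|_{L^\infty}\big).\tag{11}$$
For $f=0$ this is the Carleson estimate [CFMS]. For general $f$, apply that case to the solution $h\ge0$ of the homogeneous equation with $h-v\in H_0^1(\Omega_1)$, and use $|h-v|\le C\|f\|_{L^\infty}$ [GT, Theorem 8.16].

**Corollary 7.** *Let $v$ be as above. Let $u\in H^1(\Omega_1)$ be a positive solution of $-\operatorname{div}(A\nabla u)=g\in C^{k,\alpha}(\Omega_1)$, with $u=0$ and $\partial_\nu u<0$ on $\Gamma$. Then $w=v/u$ belongs to $C^{k+1,\alpha}(\Omega_r)$ for all $r<1$, and*
$$2(\nabla u\cdot\nu)\,A\nabla w\cdot\nu+f-gw=0\quad\text{on }\Gamma.$$
*If $r<R<1$ and $u\ge\ell\delta$ in $\Omega_R$ with $\ell>0$, then*
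$$\|w\|_{C^{k+1,\alpha}(\Omega_r)}\le C\big(\|v\|_{L^2(\Omega_R)}+\|f\|_{C^{k,\alpha}(\Omega_1)}\big).$$
*Here $C$ depends only on $n,k,\alpha,\lambda,\Lambda,\ell,r,R$, and on bounds for $\|u\|_{L^2}$ and the Hölder norms of $A,\gamma,g$. If $v>0$, $u(e_n/2)=1$ and $R\le R_0$, then $\|v\|_{L^2(\Omega_R)}$ may be replaced by $w(e_n/2)$.*

*Proof.* Apply (10) to $u$ and $v$ with $R'=(r+R)/2$. Then flatten and cover as in the proof of Theorem 1, with $R'$ in place of $R$, keeping the same letters for the transformed functions. On the interior balls $u$ is bounded below, and the estimate is immediate.

On a half-ball, $m=u/y\ge\ell$ and $v/y$ are of class $C^{k,\alpha}$, hence so is $w$. Also $u\nabla w=\nabla v-w\nabla u$ is bounded, so $w\in W$ for $a=2$. Test the equation of $v$ with $u\phi$, test that of $u$ with $v\phi$, and subtract:
$$\int y^2m^2A\nabla w\cdot\nabla\phi=\int y\,b\,\phi,\qquad b=m(f-gw)\in C^{k,\alpha}.$$
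Now $yb=\operatorname{div}(y^2F)$ for the $C^{k,\alpha}$ field $F=e_n\int_0^1s\,b(x,sy)\,ds$. So $w$ solves (E) with $a=2$ and data $m^2A$, $F$, $0$. Proposition 6 gives the estimate.

On $\{y=0\}$ we have $F_n=b/2$ and $\nabla u=me_n$. The boundary condition of Proposition 5 therefore reads $2A\nabla w\cdot\nabla u+f-gw=0$. This identity is invariant under the change of variables, and it is the stated one because $\nabla u=(\nabla u\cdot\nu)\nu$ on $\Gamma$. The last assertion follows from (11). ∎

**Remark.** As in Section 1, some $\ell>0$ exists for every $R<1$, and a lower bound on $|\partial_\nu u(0)|$ controls $\ell$ when $R$ is small. The estimate in [TTV, Theorem 1.2] is stated on $\Omega_{1/2}$ with only a lower bound on $|\partial_\nu u|$. At that fixed radius an interior lower bound such as $\ell$ is also needed. For example, take $\gamma=0$, $A=I$, $v=y$ and $u=y\big((y-\frac14)^2+\varepsilon\big)$. As $\varepsilon\to0$ the data stay bounded and $|\partial_\nu u|\ge\frac1{16}$, but $w=1/\varepsilon$ on $\{y=\frac14\}$.
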